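\documentclass[twocolumn,aps,prd,a4paper,nofootinbib,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\R}{{\cal R}}
\newcommand{\PP}{{\cal P}}
\newcommand{\e}{\epsilon}
\newcommand{\emax}{\epsilon_{\rm m}}

\begin{document}

\title{Stability and power spectra of Gauss-Bonnet inflation\\
with an arbitrary potential and coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an inflaton coupled to the Gauss-Bonnet (GB) term, with an
arbitrary potential and coupling function and without a slow-roll
expansion. Stable GB-dominated inflation exists, but each of its three
forms meets an obstruction. A rolling phantom field cannot be stable in a
decelerating universe, even if matter is added. For a canonical field with
positive GB energy we find the optimal bound on the duration of GB
domination: it is below one e-fold if $-\dot H/H^2\le0.1$, and it diverges
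when the ceiling on $-\dot H/H^2$ reaches $1/3$. Negative GB energy gives
too large a tensor-to-scalar ratio $r$. This follows from an exact sum
rule for the primordial spectra, which bounds a smoothed $r$ from below by
$48C\delta^2/(2-3\delta)^2$. Here $\delta$ is the GB energy fraction, $C$
is explicit and tends to one in the slow-roll limit, and the number 48 is
optimal. For power-law inflation we obtain the complete stable region and
the least value of $r$ that a canonical field can reach.
\end{abstract}

\maketitle

\section{Introduction}

Inflation traces the anisotropies of the cosmic microwave background (CMB)
to vacuum fluctuations at very high curvature. The primordial spectra are
therefore sensitive to corrections to Einstein gravity. A correction that
string theory suggests, and that keeps the field equations of second
order, is a coupling of the inflaton to the Gauss-Bonnet (GB)
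term~\cite{gro87}.

How large can this term be during inflation? Without a potential,
GB-driven inflation has unstable tensor modes~\cite{guo07}; Hikmawan
{\it et al.}~\cite{hik16} proved this for every coupling function. Guo and
Schwarz~\cite{guo09} included a potential and solved the model in which
both potential and coupling are exponential. They concluded that GB
domination makes scalar or tensor modes unstable, and that a small
positive coupling lowers the tensor-to-scalar ratio $r$. Other
potentials have been examined case by case~\cite{sbe17}.

For general functions the spectra are known to first~\cite{guo10} and
second~\cite{wu18} order in slow roll, and have been compared with
data~\cite{jia13}. The first-order result allows $r$ to be tuned towards
zero~\cite{yi18}. This has been used to reconcile simple potentials with
recent CMB measurements, with the caveat that higher orders eventually
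matter~\cite{zhu25}. These expansions assume from the start that the GB
term is small, so they cannot decide whether it has to be.

In this work we treat arbitrary potentials and couplings, and GB terms of
any size. We find that instability alone does not exclude GB domination,
even in the model of Ref.~\cite{guo09}. We replace that statement by three
bounds: Eq.~(\ref{noexit}) on the end of inflation, Eq.~(\ref{Nstar}) on
the duration of GB domination, and Eq.~(\ref{main}) on $r$. The last one
also limits the GB term when it is subdominant.

In section II we put the stability conditions in algebraic form. Section
III derives a sum rule for the power spectra. The three bounds are proved
in section IV. In section V we return to power-law inflation, which shows
that they are sharp, and we conclude in section VI.

\section{Cosmological perturbations}

With $8\pi G=1$ and the conventions of Ref.~\cite{guo09}, the action is
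\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac R2-\frac\omega2(\nabla\phi)^2-V
-\frac\xi2R_{\rm GB}^2\right].
\label{action}
\end{equation}
Here $V(\phi)$ and $\xi(\phi)$ are smooth, and $\omega=1$ for a canonical
field or $\omega=-1$ for a phantom. A flat expanding
Friedmann-Robertson-Walker background obeys
\begin{align}
6H^2&=\omega\dot\phi^2+2V+24\dot\xi H^3,\label{b1}\\
2\dot H&=-\omega\dot\phi^2+4\ddot\xi H^2+4\dot\xi H(2\dot H-H^2).
\label{b2}
\end{align}
We use $N=\ln a$ and the variables
\begin{gather}
\e=-\frac{\dot H}{H^2},\quad \delta=4\dot\xi H,\quad
K=\frac{\omega\dot\phi^2}{H^2},\nonumber\\
\Delta=\frac{\delta}{1-\delta},\quad X=\frac{K}{1-\delta},\quad
\lambda=\frac{V}{3\delta H^2},
\end{gather}
none of which is assumed small. The GB term supplies the fraction $\delta$
of the total density $3H^2$. As in Ref.~\cite{guo09}, GB domination means
$|\lambda|<1$. Since $4\ddot\xi=d\delta/dN+\e\delta$, the background
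equations become
\begin{align}
K&=6(1-\delta)-6\lambda\delta,\label{con}\\
\frac{d\delta}{dN}&=K+\delta-(2-\delta)\e.\label{flow}
\end{align}

Conversely, take smooth functions $\e(N)$ and $\delta(N)$ for which the
$K$ given by Eq.~(\ref{flow}) has no zero. They are realized by
$\omega={\rm sgn}\,K$ and
\begin{gather}
\phi=\int\sqrt{|K|}\,dN,\quad \xi=\int\frac{\delta\,dN}{4H^2},\nonumber\\
V=H^2\left[3(1-\delta)-K/2\right],
\label{rec}
\end{gather}
because $\phi(N)$ is invertible and the field equation for $\phi$ follows
from the Bianchi identity. This is the usual reconstruction
method~\cite{noj06}.

The curvature perturbation and each tensor polarization obey an equation
of the form
\begin{equation}
(z^2\zeta')'+c^2k^2z^2\zeta=0,
\label{mode}
\end{equation}
where a prime denotes a conformal time derivative. The coefficients
are~\cite{car01,guo09}
\begin{align}
z_\R^2&=\frac{a^2(\omega\dot\phi^2-12I\dot\xi H^2)}{(H+I)^2},\qquad
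z_T^2=a^2(1-\delta),\nonumber\\
c_\R^2&=1+\frac{8I^2(\ddot\xi-\dot\xi H)-16I\dot\xi\dot H}
{\omega\dot\phi^2-12I\dot\xi H^2},\nonumber\\
c_T^2&=1-\frac{4(\ddot\xi-\dot\xi H)}{1-\delta},
\label{known}
\end{align}
with $I=-H\Delta/2$. Equation~(\ref{flow}) gives
$4(\ddot\xi-\dot\xi H)=(1-\delta)(X-2\e)$, and therefore
\begin{align}
A\equiv\frac{z_\R^2}{z_T^2}&=
\frac{4(1-\delta)K+6\delta^2}{(2-3\delta)^2},\label{A}\\
c_\R^2&=\frac{2X+\Delta^2(X+3-6\e)}{2X+3\Delta^2},\label{cR}\\
c_T^2&=1+2\e-X.\label{cT}
\end{align}
The last equation is equivalent to the one used in Ref.~\cite{hik16}.

We call a background with $\dot\phi\ne0$ stable if it has neither ghosts
nor gradient instabilities:
\begin{equation}
\delta<1,\quad 2X+3\Delta^2>0,\quad c_\R^2>0,\quad c_T^2>0.
\label{stab}
\end{equation}
At $\delta=2/3$ the function $z_\R$ has a pole, but both speeds are
finite, and we do not count this as an instability.

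For a canonical field with $\delta<1$ we have $X>0$. If $\e\le\emax$ with
$0\le\emax<1/2$, Eqs.~(\ref{cR}) and (\ref{cT}) give
\begin{equation}
c_\R^2\ge1-2\emax,\qquad c_T^2\le1+2\emax.
\label{speeds}
\end{equation}
The scalar modes are then stable, whatever the size of the GB term.

\section{Power spectra}

For a general background Eq.~(\ref{mode}) has no closed solution. We show
that an average of $\ln\PP$ over scales can still be bounded from both
sides. The derivation uses the Jost function, which Habib, Heitmann and
Jungman applied to inflation~\cite{hab05} (see also~\cite{mas26}). The
idea of a sum rule with a remainder of definite sign comes from spectral
theory~\cite{kil03}. Our result is a non-perturbative counterpart of the
general slow-roll expansion~\cite{ste02}.

For either type of mode define the sound horizon $y$ and the functions
\begin{equation}
y=\int_t^\infty\frac{c\,dt}{a},\quad Z=|z|\sqrt c,\quad
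\mu=-\frac{d\ln Z}{d\ln y}.
\end{equation}
As in Ref.~\cite{guo09}, we idealize inflation as covering
$0<y<\infty$. We assume that
\begin{equation}
|\mu-1|\le\eta\le1
\label{hyp}
\end{equation}
and that $y\mu_y$ is bounded; subscripts $y$ and $x$ denote derivatives.
The size of the bound on $y\mu_y$ will not enter the results, so sharp
steps and rapid oscillations of $\mu$ are allowed. Slow roll corresponds
to $\eta\ll1$.

The mode equation now reads $(Z^2\zeta_y)_y+k^2Z^2\zeta=0$. Let $\zeta$ be
the solution that behaves as $e^{iky}/Z$ for $y\to\infty$, so that
$\zeta/\sqrt{2k}$ is the Bunch-Davies mode. With
$F(k)=\lim_{y\to0}\zeta$,
\begin{equation}
\PP(k)=\frac{k^2|F(k)|^2}{4\pi^2}.
\label{P}
\end{equation}
This is $\PP_\R$ for $Z=Z_\R$, and $\PP_T/8$ for $Z=Z_T$. We average around
a scale $\kappa$ with the normalized window
\begin{equation}
\langle g\rangle_\kappa=\frac1\pi\int_0^\infty\frac{dk}{k}\,
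\frac{g(k)}{\cosh\ln(k/\kappa)},
\label{win}
\end{equation}
whose standard deviation in $\ln k$ is $\pi/2$. A function linear in
$\ln k$ has $\langle g\rangle_\kappa=g(\kappa)$.

Let us first continue $F$ to ${\rm Im}\,k\ge0$, $k\ne0$. Put $s=-ik$ and
$x=|k|y$. Our assumptions give $|U|\le B/y^2$ for $U=Z_{yy}/Z$ and some
constant $B$. Writing $\zeta=e^{-sy}f/Z$, we have
\begin{equation}
f(y)=1+\int_y^\infty\frac{1-e^{-2s(y_1-y)}}{2s}\,U(y_1)f(y_1)\,dy_1.
\end{equation}
Iteration shows that $f$ is analytic for ${\rm Im}\,k>0$ and continuous up
to the real axis, and that $|f-1|$ and $|f_y/s|$ are at most $e^{B/x}-1$.
Hence $f$ and
\begin{equation}
u\equiv-\frac{\zeta_y}{s\zeta}
\end{equation}
both equal $1+O(1/x)$, uniformly in $k$. Fix $x_1>1$, independent of $k$,
at which both are within $1/2$ of unity.

Let $\chi$ be the solution with $\chi\to0$ and $p\equiv Z^2\chi_y\to1$ as
$y\to0$, and put $b=sZ^2\chi$. It is determined by
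\begin{equation}
p(y)=1+s^2\int_0^y\!dy_1\!\int_0^{y_1}\!dy_2\,
\frac{Z^2(y_1)}{Z^2(y_2)}\,p(y_2).
\end{equation}
The ratio in the integrand is at most one, because $\mu\ge0$. Thus $p$ and
$b$ are entire in $s$, with $|p-1|\le\cosh x-1$ and $|b|\le\sinh x$. At
$x=1$ the norm $E=(|p|^2+|b|^2)^{1/2}$ lies between $0.4$ and $2$. The
equations $p_y=sb$ and $b_y=sp-2\mu b/y$ give $|d\ln E/dx|\le5$ for
$x\ge1$. So $E$ at $x_1$ lies between positive constants independent of
$k$. The same equations give
\begin{equation}
\frac{{\rm Re}(b^*p)}{Z^2}={\rm Re}\,s\int_0^y\frac{E^2}{Z^2}\,dy_1\ge0,
\end{equation}
so that $|p+b|\ge E$. At $x_1$ we therefore have $E/2\le|p+ub|\le2E$.

The Wronskian $w=Z^2(\zeta\chi_y-\zeta_y\chi)=\zeta(p+ub)$ is independent
of $y$. Integrating $(\zeta/\chi)_y=-w/(Z\chi)^2$, with
$\chi\sim\int_0^yZ^{-2}dy_1$ at small $y$, shows that $\zeta\to w$. Thus
$F$ exists and equals $w$. Evaluating it at $x_1$, we find that
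$|F(k)|\,Z(x_1/|k|)$ lies between two positive constants.

It follows that $F$ has no zeros, and that $\ln|F|$ is harmonic and of
order $1+|\ln|k||$. In the variable $\ln k$ it grows at most linearly in a
strip. By the Phragm\'en-Lindel\"of principle it is the Poisson integral
of its boundary values. Since $|F(-k)|=|F(k)|$ for real $k$, the Poisson
kernel at $k=i\kappa$ is just the window~(\ref{win}), and
\begin{equation}
\langle\ln\PP\rangle_\kappa=\ln\frac{\kappa^2|F(i\kappa)|^2}{4\pi^2}.
\label{poisson}
\end{equation}

Next we evaluate $F(i\kappa)$. With $x=\kappa y$ the mode equation is
$(Z^2\zeta_x)_x=Z^2\zeta$. The inequalities $\zeta>0$ and $\zeta_x<0$ hold
at large $x$ and are preserved towards smaller $x$. So $u$ is positive,
and it satisfies
\begin{equation}
u_x=u^2-1+\frac{2\mu}{x}u,\qquad u(\infty)=1.
\label{ric}
\end{equation}
For $\mu=1$ and $Z=1/x$ the solution is $\zeta_0=(1+x)e^{-x}$, with
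$u_0=x/(1+x)$. For constant $\mu_\pm=1\pm\eta$ it is
$u_\pm={\cal K}_{1/2\pm\eta}/{\cal K}_{3/2\pm\eta}$, where ${\cal K}_\nu$
is the modified Bessel function. Subtracting two Riccati equations gives
\begin{align}
(u-u_\pm)_x={}&\left(u+u_\pm+\frac{2\mu}{x}\right)(u-u_\pm)\nonumber\\
&+\frac{2u_\pm}{x}(\mu-\mu_\pm).
\end{align}
If $u-u_+$ were negative anywhere, it would keep decreasing and could not
tend to zero. Likewise $u-u_-$ is never positive. Hence
\begin{equation}
u_+\le u\le u_-.
\label{comp}
\end{equation}

Put $v=\ln(u/u_0)$ and $\sigma=\ln(xZ)$. Then $v\to0$ at infinity, and
Eq.~(\ref{comp}) gives $v=O(|\ln x|)$ at the origin. From Eq.~(\ref{ric})
and the behavior of $\zeta/\zeta_0$ at large $x$,
\begin{align}
2\sigma_x&=(u-u_0)-\left(\frac1u-\frac1{u_0}\right)-v_x,\label{sx}\\
\ln F(i\kappa)&=\lim_{\Lambda\to\infty}
\left[\int_0^\Lambda(u-u_0)\,dx-\sigma(\Lambda)\right].\label{lnF}
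\end{align}
We now introduce
\begin{align}
q(x)&=\frac{x-1+(1+x)e^{-2x}}{x},\\
W(x)&=q_x=\frac{1-(1+2x+2x^2)e^{-2x}}{x^2}>0.
\end{align}
The function $q$ rises from $2x^2/3$ at small $x$ to one, with $1-q<1/x$,
so $W$ has unit integral. Substitution shows that
\begin{equation}
W=(2-q)u_0-q/u_0.
\label{adj}
\end{equation}

Define $D=\ln F(i\kappa)+\int_0^\infty W\sigma\,dx$. An integration by
parts in the second term cancels $\sigma(\Lambda)$ in Eq.~(\ref{lnF}) and
gives $D=\int_0^\infty(u-u_0-q\sigma_x)\,dx$. We insert Eq.~(\ref{sx}),
integrate $qv_x$ by parts and use Eq.~(\ref{adj}). All boundary terms
vanish, because $\sigma$ and $v$ grow at most logarithmically and
$v(\infty)=0$. The result is
\begin{align}
D=\frac12\int_0^\infty dx\Big[&(2-q)\,u_0\,(e^v-1-v)\nonumber\\
&+\frac{q}{u_0}\,(e^{-v}-1+v)\Big].
\label{D}
\end{align}
The integrand is non-negative and convex in $v$. By Eq.~(\ref{comp}) it is
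at most the sum of its values for $u_+$ and $u_-$, so
$0\le D\le D_++D_-$.

The constants $D_\pm$ follow from the exact solution
$\zeta=\sqrt{2/\pi}\,x^\nu{\cal K}_\nu(x)$ for $Z=x^{1/2-\nu}$, with
$\nu=3/2\pm\eta$:
\begin{equation}
D_\pm=\ln\frac{\Gamma(3/2\pm\eta)}{\Gamma(3/2)}
\mp\eta\int_0^\infty W\ln\frac x2\,dx.
\label{Dpm}
\end{equation}
The integrals cancel in the sum. Together with Eq.~(\ref{poisson}), this
gives the sum rule
\begin{equation}
\langle\ln\PP\rangle_\kappa=2D-\int_0^\infty\!dx\,W(x)
\ln\left(4\pi^2y^2Z^2\right)_{y=x/\kappa},
\label{sum}
\end{equation}
with $0\le D\le\ln J$ and
\begin{equation}
J=\frac{\Gamma(\frac32+\eta)\Gamma(\frac32-\eta)}{\Gamma(\frac32)^2}
=\frac{1-4\eta^2}{\cos\pi\eta}.
\end{equation}

The quantity $1/(2\pi yZ)^2$ is the familiar horizon-crossing estimate of
the spectrum. After averaging, it is thus an exact lower bound, and it is
too small by at most the factor $J^2$. This factor is $1.02$ for
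$\eta=0.1$ and $16/\pi^2$ for $\eta=1/2$.

We will need one more property of $W$. Both $D_\pm$ are non-negative for
arbitrarily small $\eta$, so the integral in Eq.~(\ref{Dpm}) must equal
the digamma value $\psi(3/2)\approx0.036$. Hence
\begin{equation}
\int_0^\infty\!W\left|\ln\frac x2\right|dx
=2\int_2^\infty\frac{1-q}{x}\,dx-\psi(3/2)<1.
\label{mom}
\end{equation}

\section{General potentials and couplings}

We begin with the phantom field. Equations~(\ref{cR}) and (\ref{cT})
combine into
\begin{equation}
(2X+3\Delta^2)c_\R^2+\Delta^2c_T^2=2X+4\Delta^2(1-\e).
\label{id}
\end{equation}
Since inflation must give way to radiation, we check that this identity
survives the addition of a minimally coupled perfect fluid. Let
$m=(\rho_{\rm f}+p_{\rm f})/[H^2(1-\delta)]$. The fluid adds
$-(\rho_{\rm f}+p_{\rm f})$ to the right-hand side of Eq.~(\ref{b2}), so
that $c_T^2=1+2\e-X-m$.

The action~(\ref{action}) is of Horndeski type~\cite{kob11}. In the
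notation of Bellini and Sawicki~\cite{bel14} it has $M_*^2=1-\delta$,
$\alpha_K=X$, $\alpha_B=\Delta$ and $\alpha_T=c_T^2-1$. In the presence of
the fluid their no-ghost conditions are those in Eq.~(\ref{stab}), and
their scalar sound speed is given by
\begin{align}
\left(X+\tfrac32\Delta^2\right)c_\R^2={}&(2-\Delta)
\left(\e+\tfrac12\Delta c_T^2+\alpha_M-\alpha_T\right)\nonumber\\
&+\frac{d\Delta}{dN}-m,
\end{align}
where $\alpha_M=d\ln M_*^2/dN$. The last line of Eq.~(\ref{known}) gives
$\alpha_M=\alpha_T-\Delta(1-\e)$, and $d\Delta/dN=-(1+\Delta)\alpha_M$.
The right-hand side then reduces to $X+\Delta^2(2-2\e-c_T^2/2)$, which is
Eq.~(\ref{id}) again.

On a stable background the left-hand side of Eq.~(\ref{id}) is positive.
For $\omega=-1$ we have $X<0$, and therefore
\begin{equation}
\e<1\qquad(\omega=-1)
\label{noexit}
\end{equation}
whenever $\dot\phi\ne0$, for any $V$, $\xi$ and fluid. A decelerating era
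is unstable unless $\phi$ is exactly frozen throughout it. Without the
fluid Eq.~(\ref{cR}) gives the stronger bound $\e<1/2$, and a frozen field
has $\e=0$. Stable phantom inflation then never ends.

Next consider a canonical field with positive GB energy, from now on
without a fluid. Suppose that the background is stable and GB dominated
over some interval, with $\delta>0$ and $\e\le\emax$, where
$0\le\emax<1/3$. Equation~(\ref{con}) gives $K>6-12\delta$, while
$c_T^2>0$ gives $K<(1-\delta)(1+2\emax)$. Hence
\begin{equation}
\delta_1\equiv\frac{5-2\emax}{11-2\emax}<\delta<1.
\end{equation}
Using also $K>0$ in Eq.~(\ref{flow}), we get
\begin{equation}
\frac{d\delta}{dN}>h(\delta)\equiv\max(0,6-12\delta)
+(1+\emax)\delta-2\emax.
\end{equation}
The minimum of $h$ is $h(1/2)=(1-3\emax)/2>0$. So $\delta$ crosses the
allowed range in fewer than $N_*=\int_{\delta_1}^1d\delta/h$ e-folds,
where
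\begin{align}
N_*={}&\frac{1}{11-\emax}
\ln\frac{2(11-7\emax+2\emax^2)}{(11-2\emax)(1-3\emax)}\nonumber\\
&+\frac{1}{1+\emax}\ln\frac{2(1-\emax)}{1-3\emax}.
\label{Nstar}
\end{align}
For $\emax=0$ this is $(12/11)\ln2\approx0.76$, and for $\emax=0.1$ it is
$0.95$.

The bound is optimal. Take $\e=\emax$ and any closed subinterval of
$(\delta_1,1)$. On it choose a smooth $K(\delta)$ slightly above
$\max(0,6-12\delta)$ and below $(1-\delta)(1+2\emax)$, and solve
Eq.~(\ref{flow}). The model reconstructed from Eq.~(\ref{rec}) has
$0<\lambda<1$ and is stable by Eqs.~(\ref{cT}) and (\ref{speeds}). Its
duration can be made arbitrarily close to $N_*$. Since $N_*$ diverges as
$\emax\to1/3$, there is no finite bound for $\emax\ge1/3$.

The remaining case is a canonical field with $\delta<0$. It can stay
stable and GB dominated forever (section V), so we turn to the spectra.
The argument applies to either sign of $\delta$ and to any $\lambda$. Let
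$\omega=1$, let the background be stable with $\e\le\emax$ and
$0\le\emax<1/2$, and let both $Z_\R$ and $Z_T$ satisfy the assumptions of
section III. Define the smoothed ratio
\begin{equation}
\bar r(\kappa)=\exp\left\langle\ln(\PP_T/\PP_\R)\right\rangle_\kappa.
\end{equation}
For power-law spectra it equals $r(\kappa)$.

Fix any time $t$, and set $y_*=y_\R(t)$ and $\kappa=2/y_*$. This is a
scale that leaves the scalar sound horizon at about that time. Let
$g(y)=\ln[8Z_\R^2(y)/Z_T^2(y)]$, each $Z$ being regarded as a function of
its own sound horizon. Then $|dg/d\ln y|\le4\eta$. We apply
Eq.~(\ref{sum}) with $D\ge0$ for tensors and $D\le\ln J$ for scalars, and
then Eq.~(\ref{mom}):
\begin{align}
\ln\bar r(\kappa)&\ge\int_0^\infty W(x)\,g(x/\kappa)\,dx-2\ln J\nonumber\\
&\ge g(y_*)-4\eta-2\ln J.
\end{align}

The two horizons differ, so $Z_T(y_*)$ must be related to $Z_T$ at time
$t$. By Eq.~(\ref{speeds}), $c_\R\ge\varrho\,c_T$ at all times, where
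$\varrho^2=(1-2\emax)/(1+2\emax)$. Thus $y_*\ge\varrho\,y_T(t)$, and
$0\le\mu\le1+\eta$ gives $Z_T(y_*)\le\varrho^{-1-\eta}Z_T(y_T(t))$. At
equal times $Z_\R^2/Z_T^2=Ac_\R/c_T\ge\varrho A$. Hence
$e^{g(y_*)}\ge8\varrho^{3+2\eta}A(t)$, and we arrive at
\begin{equation}
\bar r(\kappa)\ge8CA(t)\ge48\,C\,\frac{\delta^2(t)}{[2-3\delta(t)]^2},
\label{main}
\end{equation}
with
\begin{equation}
C=\frac{e^{-4\eta}}{J^2}
\left(\frac{1-2\emax}{1+2\emax}\right)^{3/2+\eta}.
\end{equation}

Suppose now that the GB term dominates at the single instant $t$. If
$\delta>0$, then $K>6-12\delta$ and Eq.~(\ref{A}) gives $A>6$. If
$\delta<0$, then Eq.~(\ref{con}) gives $K>6$, so that
$A>6(2-\delta)^2/(2-3\delta)^2>2/3$. In both cases
\begin{equation}
\bar r(\kappa)>\frac{16}{3}\,C.
\label{dom}
\end{equation}

\begin{table}[b]
\caption{Consequences of Eqs.~(\ref{main}) and (\ref{dom}) for a canonical
field with any $V$ and $\xi$.}
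\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\emax$ & $\eta$ & $C$ & if $|\lambda|<1$ & if $\bar r<0.036$\\
\hline
0.02 & 0.03 & 0.783 & $\bar r>4.1$ & $-0.069<\delta<0.057$\\
0.05 & 0.1 & 0.477 & $\bar r>2.5$ & $-0.091<\delta<0.071$\\
0.25 & 0.5 & 0.0093 & $\bar r>0.049$ & $-3.9<\delta<0.31$
\end{tabular}
\end{ruledtabular}
\end{table}

The BICEP/Keck limit is $r<0.036$ at 95\% CL~\cite{bk21}. It was derived
for power-law spectra, and in Table~\ref{tab} we apply it to $\bar r$. GB
domination at the time when CMB scales leave the horizon is incompatible
with this value, even in the last row, which is far from slow roll. In the
first two rows the GB term is limited to less than a tenth of the energy
density.

Equation~(\ref{main}) also limits the suppression of tensor modes. The
first-order formula $r=8(2\e-\delta)$~\cite{guo10} vanishes as
$\delta\to2\e$, which is the limit approached in
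Refs.~\cite{yi18,zhu25}. For small $\delta$ our bound is
$\bar r\gtrsim12C\delta^2$, so about $48C\e^2$ must remain.

\section{Power-law inflation}

The solutions of Ref.~\cite{guo09} have $a\propto t^{1/\gamma}$,
$\dot\xi=\alpha t$ and $V=\beta/(\gamma t^2)$, with $0<\gamma<1$. In our
variables
\begin{equation}
\e=\gamma,\quad\delta=\frac{4\alpha}{\gamma},\quad
K=2\gamma-(1+\gamma)\delta.
\end{equation}
Equations~(\ref{cR}) and (\ref{cT}) become
\begin{gather}
c_T^2=\frac{1-\gamma\delta}{1-\delta},\quad
(2X+3\Delta^2)c_\R^2=\frac{(2-3\delta)Q}{(1-\delta)^3},\label{plc}\\
Q=(1-\gamma)\delta(2\delta-1)+\gamma(1-\delta)(2-\delta).
\end{gather}

Tensor modes are stable exactly when $\delta<1$. In that range $Q>0$ for
$\delta\le0$ and for $\delta\ge1/2$, so scalar stability fails for
$2/3\le\delta<1$. If the second expression in Eq.~(\ref{plc}) is positive,
there is no scalar ghost. This is clear for $X\ge0$, and for $X<0$ the
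denominator of Eq.~(\ref{cR}) is at least as large as the numerator. The
complete stable region is therefore
\begin{equation}
\delta<2/3,\qquad Q>0.
\label{region}
\end{equation}

This region contains GB-dominated solutions of all three kinds. For
$\delta=3/5$ and $\gamma<3/7$ the field is a phantom. For $\delta=1/2$ and
any $\gamma>1/3$ it is canonical, with $\lambda=(7-3\gamma)/6$; beyond the
threshold of Eq.~(\ref{Nstar}), GB domination can thus last forever. For
$\delta\le-6$ and any $\gamma$ it is canonical, with $-1<\lambda<0$.

In Ref.~\cite{guo09} the solutions are labeled by the roots $\gamma_\pm$
of $(\beta+1)\gamma^2-(2\alpha+3)\gamma+10\alpha=0$, and the whole
$\gamma_-$ branch is discarded as unstable. This overlooks a narrow band
in which the two roots nearly coincide. For example, $\alpha=1/64$ and
$\beta=219/16$ give $\gamma_-=1/10$ and $\gamma_+=5/47$. The $\gamma_-$
solution has $\delta=5/8$ and is free of ghosts, with
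\begin{equation}
\lambda=0.73,\quad c_T^2=\frac52,\quad c_\R^2=\frac{41}{516}.
\end{equation}
It has $\omega=-1$, and what rules it out is Eq.~(\ref{noexit}).

Let us finally determine how small $r$ can be for a canonical field. Here
$\mu=1/(1-\gamma)$ for both types of mode, and the exact spectra
give~\cite{guo09}
\begin{equation}
n_\R=1-\frac{2\gamma}{1-\gamma},\qquad
r=8A\left(\frac{c_\R}{c_T}\right)^{4-n_\R}.
\label{plr}
\end{equation}
Take $n_\R\ge3/4$, that is $\gamma\le1/9$. The condition $K>0$ means
$\delta<2\gamma/(1+\gamma)$. In terms of $d=\delta/(2-3\delta)$ it implies
$d<d_0=\gamma/(1-2\gamma)$, and
\begin{equation}
A=2\gamma-2(1-3\gamma)d+4(1+\gamma)d^2.
\label{Ad}
\end{equation}
The vertex of this parabola lies beyond $d_0$, because
$1-9\gamma+2\gamma^2>0$. Thus $A>A(d_0)=6d_0^2$. Using
Eq.~(\ref{speeds}) with $\emax=\gamma$, we obtain
\begin{equation}
r>r_{\min}=48\left(\frac{1-n_\R}{1+n_\R}\right)^2
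\left(\frac{1+n_\R}{5-3n_\R}\right)^{(4-n_\R)/2}.
\label{rmin}
\end{equation}
All the inequalities used here are saturated as $K\to0^+$, so $r_{\min}$
is the infimum. In the same limit, with $\eta=\gamma/(1-\gamma)$, the
ratio of $r$ to the last member of Eq.~(\ref{main}) tends to
$e^{4\eta}J^2$. This approaches one as $\gamma\to0$. The number 48 in
Eq.~(\ref{main}) therefore cannot be increased.

Planck finds $n_\R=0.9649\pm0.0042$~\cite{pla20}, and the combination with
ACT, lensing and baryon acoustic oscillation data gives
$n_\R=0.9743\pm0.0034$~\cite{act25}. At $n_\R=0.965$ and $0.974$,
Eq.~(\ref{rmin}) gives $r_{\min}=0.0137$ and $0.0077$. An experiment
sensitive to $r\sim10^{-3}$ will thus either detect tensor modes or
exclude canonical power-law inflation for every strength of the coupling.

The present limit already confines the coupling to a narrow range.
Equations~(\ref{speeds}), (\ref{plr}) and (\ref{Ad}) with $r<0.036$ bound
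$\alpha$ from below, and $K>0$ bounds it from above:
\begin{align}
1.31<10^4\alpha<1.46&\qquad(n_\R=0.965),\nonumber\\
0.68<10^4\alpha<0.82&\qquad(n_\R=0.974).
\end{align}
These are necessary conditions at fixed $n_\R$, not confidence intervals.
The range obtained from WMAP in Ref.~\cite{guo09} was
$-1\lesssim10^4\alpha\lesssim4$.

\section{Conclusions}

We have bounded the role of the GB term in inflation without specifying
the potential or the coupling. Stable GB-dominated solutions exist, and
they fail for three different reasons. A phantom field has no stable exit,
by Eq.~(\ref{noexit}). For a canonical field with $\e\le\emax<1/3$,
domination by positive GB energy lasts fewer than $N_*$ e-folds, and the
value~(\ref{Nstar}) is optimal. Domination with either sign of the GB
energy forces the large tensor-to-scalar ratio~(\ref{dom}).

More generally, Eq.~(\ref{main}) turns an upper limit on tensor modes into
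a limit on the GB energy fraction at each instant. The smallness of
$\delta$, which slow-roll treatments assume, can thus be inferred from
observation. For exponential potentials and couplings we found the full
stable region~(\ref{region}) and the infimum~(\ref{rmin}) of $r$.

Our results concern linear perturbations of a flat background. The bounds
on the spectra also assume the Bunch-Davies state and
condition~(\ref{hyp}), which excludes an ultra-slow-roll phase, and they
constrain a smoothed ratio. The sum rule~(\ref{sum}) uses only the form of
the mode equation, so it applies equally to other single-field theories.

\end{document}
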